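# Spectral Correlations in the Crossover Transition from a Superposition of Harmonic Oscillators under Arbitrary Unitarily Invariant Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate all spectral correlation functions of a regular spectrum coupled to an arbitrary unitarily invariant random matrix whose elements are of the order of the mean level spacing. For large level number, the perturbation enters only through one entire function, and the $k$-point function is a $k\times k$ determinant (in degenerate cases, a weak limit of such determinants). For a superposition of $M$ harmonic oscillators with arbitrary frequencies and shifts, the entries are given by an explicit Fourier series. For such spectra, the known transition to the Gaussian Unitary Ensemble is obtained if and only if no single eigenvalue of the perturbation carries a finite part of its variance. All other perturbations produce different transitions, which we classify.

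## I. INTRODUCTION

The level fluctuations of chaotic quantum systems without time-reversal invariance agree with those of the Gaussian Unitary Ensemble (GUE) [1,2]. This agreement does not rest on the Gaussian weight, which is why one ensemble serves for so many systems. Between regularity and chaos, much less is known about such universality. Following Rosenzweig and Porter [3], this regime is modeled by

$$H=H^{(0)}+V, \tag{1}$$

where $H^{(0)}$ is diagonal and has a regular spectrum, and the random matrix $V$ has elements comparable to the mean level spacing. Numerical work indicates that the transition does depend on the distribution of $V$ [4]. For vibrational spectra, the natural choice of $H^{(0)}$ is a harmonic oscillator, or several with different frequencies.

If $V$ is drawn from the GUE, the problem is well understood. Pandey [5] and Forrester [6] found the correlations for an equispaced $H^{(0)}$. General integral representations are due to Guhr [7] and to Brézin and Hikami [8]. Guhr and Papenbrock [9] derived the determinant formula by supersymmetry and went on to superpositions of $M$ oscillators. For a perturbation that couples the oscillators they obtained a double integral, which they evaluated for equal frequencies and evenly staggered shifts. Rigorous treatments were given by Johansson [10] and by Katori and Tanemura [11]. Recently, Assiotis and Li [12] constructed the limit under essentially optimal conditions on the initial spectrum. The oscillator kernel also describes products of random matrices [13].

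Beyond the Gaussian case, determinant formulae at finite dimension exist for the special class of Pólya ensembles [14,15]. For a randomly rotated perturbation of macroscopic strength, Che and Landon [16] proved GUE statistics. We know of no result for a general invariant $V$ in the crossover regime itself.

This paper has three aims. First, we find all limiting correlation functions for an arbitrary unitarily invariant $V$ in this regime. The main step is a dimension-free bound on characteristic polynomials, which reduces the problem to the ergodic matrices of Pickrell and of Olshanski and Vershik [17]. Second, we evaluate the result for every superposition of oscillators, including the case left open in Ref. [9]. Third, we show that the correlations determine the parameters of the perturbation. This gives the exact range of validity of the Gaussian formulae. The general theory is developed in Sec. II and applied to one oscillator in Sec. III. Superpositions are treated in Sec. IV, and Sec. V contains a summary.

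## II. INVARIANT TRANSITION ENSEMBLES

### A. Crossover regime

Energies are measured in units of the mean level spacing. Let $a_n$ be a fixed sequence of real levels, degeneracies allowed, whose staircase function obeys

$$|\mathcal N_0(x)-x|\le A(1+|x|)^\nu,\qquad x\in\mathbb R, \tag{2}$$

for some $0<\nu<1$. This holds for every superposition of oscillators and, with probability one, for a Poisson spectrum. The matrix $H^{(0)}$ contains the $N$ levels in $[-L,L]$, and we let $L\to\infty$.

Every unitarily invariant ensemble is a mixture of the ensembles

$$V=N\,U\,{\rm diag}(b_1,\dots,b_N)\,U^\dagger , \tag{3}$$

where $U$ is Haar distributed on $U(N)$ and the real numbers $b_j$ may depend on $L$. The mean diagonal element of $V$ is $\sum b_j$, and the mean square of its elements is $\sum b_j^2$. The crossover regime is therefore defined by

$$\Big|\sum_j b_j\Big|\le R,\qquad \sum_j b_j^2\le R^2 , \tag{4}$$

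with $R$ fixed. Throughout, $A$ denotes constants that do not depend on $L$ or on the $b_j$ within (4).

The polynomials

$$E_N(s)=\prod_{j=1}^N(1-b_js) \tag{5}$$

satisfy $|E_N(s)|\le\exp(R|s|+R^2|s|^2/2)$. Hence every sequence of them has a locally uniformly convergent subsequence. By the Laguerre–Pólya theorem [18], the possible limits are exactly the functions

$$E(s)=e^{-\mu s-\lambda^2s^2/4}\prod_j(1-c_js)\,e^{c_js}, \tag{6}$$

with real $\mu$, $\lambda\ge0$, and real $c_j$ with $\sum c_j^2<\infty$. The convergence $E_N\to E$ means three things:

- $\sum b_j\to\mu$;
- $\sum b_j^2\to\lambda^2/2+\sum c_j^2$;
- the ordered positive and negative $b_j$ tend to the ordered positive and negative $c_j$.

The GUE corresponds to $\mu=c_j=0$, and $\lambda$ is then the transition parameter of Ref. [9].

We use Theorem 4.1 of Olshanski and Vershik [17]. It states that, if $E_N\to E$, every principal block of $V$ of fixed size converges in law to the corresponding block of an infinite invariant matrix $W$ with

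$$\big\langle e^{i\,{\rm tr}\,WX}\big\rangle=\frac1{\det E(iX)} \tag{7}$$

for all finite Hermitian $X$. This does not by itself control the spectrum of $H$. The norm of $V$ can be as large as the entire band, and the influence of distant levels is not absolutely summable.

### B. Moments of the characteristic polynomial

For a complex diagonal matrix $G$, put $f(G)=\det(1-GV)$ and $\|G\|^2=\sum_n|G_{nn}|^2$. We write $\|\cdot\|_{2k}$ for the $L^{2k}$ norm with respect to the ensemble.

The fermionic color–flavor transformation of Zirnbauer [19] holds for any number of colors $N$ and any number of flavors; see also Ref. [20], where it is applied to characteristic polynomials. For $2k$ flavors it reads

$$\Big\langle e^{\sum_p(\bar\chi_pU\psi_p+\bar\psi_pU^\dagger\chi_p)}\Big\rangle=\int d\varrho(Z)\,e^{\sum_{p,q}(Z_{pq}\bar\chi_p\chi_q-Z^\dagger_{pq}\bar\psi_p\psi_q)} .$$

Here $\chi_p,\psi_p$ are anticommuting $N$-vectors, $Z$ is a complex $2k\times2k$ matrix, and $\varrho$ is the probability measure

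$$d\varrho(Z)=\gamma_N\,\frac{d[Z]}{\det(1+Z^\dagger Z)^{N+4k}},\qquad \gamma_N=\pi^{-4k^2}\prod_{p,q=1}^{2k}(N+p+q-1). \tag{8}$$

We replace $\bar\chi_p$ by $\bar\chi_pG$ for $p\le k$ and by $\bar\chi_pG^\dagger$ for $p>k$. We also replace $\bar\psi_p$ by $N\bar\psi_p\,{\rm diag}(b_j)$. Then we multiply by $\exp\sum_p(\bar\chi_p\chi_p+\bar\psi_p\psi_p)$ and integrate over the anticommuting variables. Since $\overline{f(G)}=f(G^\dagger)$, this gives

$$\big\langle|f(G)|^{2k}\big\rangle=\int d\varrho(Z)\prod_{n=1}^N\det(1+\Gamma_nZ)\prod_{j=1}^N\det(1-Nb_jZ^\dagger), \tag{9}$$

where $\Gamma_n={\rm diag}(G_{nn}1_k,\overline{G_{nn}}1_k)$.

Assume $\|G\|\le1/(4R)$ and $|{\rm tr}\,G|\le T$. The measure (8) is invariant under $Z\to e^{i\phi}Z$, so only terms of equal degree in $Z$ and $Z^\dagger$ contribute to (9). In the two products we may therefore multiply $Z$ by $2R\sqrt N$ and divide $Z^\dagger$ by the same number.

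Up to the exchange of $Z$ and $Z^\dagger$, both products then have the form $\prod_n\det(1+\sqrt N h_nZ)$. Here $\sum h_n^\dagger h_n\le1/4$, and $h=\sum h_n$ has operator norm at most $T'=\max(2RT,1/2)$. The concavity of $\log\det$ gives

$$\begin{aligned}\prod_n\big|\det(1+\sqrt Nh_nZ)\big|^2&\le\det\Big(1+\frac{hZ+Z^\dagger h^\dagger}{\sqrt N}+\frac14Z^\dagger Z\Big)^N\\&\le e^{8kT'^2}\det\Big(1+\frac12Z^\dagger Z\Big)^N .\end{aligned} \tag{10}$$

In the second step we used $(hZ+Z^\dagger h^\dagger)/\sqrt N\le4hh^\dagger/N+Z^\dagger Z/4$.

Put $t={\rm tr}\,Z^\dagger Z$. Applying $(1+u/2)/(1+u)\le e^{-u/(2+2u)}$ to the eigenvalues $u$ of $Z^\dagger Z$, we find

$$\big\langle|f(G)|^{2k}\big\rangle\le e^{8kT'^2}\gamma_N\int\frac{d[Z]}{\det(1+Z^\dagger Z)^{4k}}\exp\Big(-\frac{Nt}{2(1+t)}\Big).$$

The region $t\le1$ contributes at most $(4\pi/N)^{4k^2}$ to the integral, and the region $t>1$ at most $e^{-N/4}/\gamma_0$. As $\gamma_N=O(N^{4k^2})$, we conclude that

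$$\|f(G)\|_{2k}\le A(k,R,T)\qquad\text{for all }N. \tag{11}$$

Now let $\|G\|\le1/(8R)$, and let $G'$ be diagonal with $\epsilon=\|G'\|+|{\rm tr}\,G'|\le1/(8R)$. The map $s\mapsto f(G+sG')$ is a polynomial with values in $L^{2k}$. By (11), it is bounded by a constant on the disk $|s|\le1/(8R\epsilon)$. The Schwarz lemma then yields the estimate that we need,

$$\|f(G+G')-f(G)\|_{2k}\le A\big(\|G'\|+|{\rm tr}\,G'|\big). \tag{12}$$

### C. Reduction to a finite block

We apply (12) to $G(z)=(z-H^{(0)})^{-1}$. For $z=u+iy$ with $|u|\le y$ and $y\ge1$, integration by parts with (2) gives, uniformly in $L$,

$${\rm tr}\,G(z)=\log\frac{z+L}{z-L}+O(y^{\nu-1}),\qquad\|G(z)\|^2=-\frac{{\rm Im\,tr}\,G(z)}y\le\frac Ay . \tag{13}$$

Thus (11) and (12) apply in a sector $\mathcal S=\{|u|<y,\ y>y_0\}$, with $y_0$ fixed and large.

Let an index $\ell$ denote restriction to the levels in $[-\ell,\ell]$, and define

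$$f_{L,\ell}(z)=\det\big(1-G_\ell(z)V_\ell\big),\qquad f_L(z)=f_{L,L}(z)=\frac{\det(z-H)}{\det(z-H^{(0)})}.$$

By (2), the part of $G(z)$ belonging to $\ell<|a_n|\le L$ has norm $O(\ell^{-1/2})$ and trace $O(\ell^{\nu-1})$. Therefore

$$\sup_{L\ge\ell}\|f_L(z)-f_{L,\ell}(z)\|_{2k}\to0\qquad(\ell\to\infty), \tag{14}$$

locally uniformly in $\mathcal S$.

We can also split $G$ into the scalar matrix $N^{-1}{\rm tr}\,G$ and a traceless remainder. On the scalar part, $f$ takes the nonrandom value $E_N({\rm tr}\,G)$. Hence

$$\big\|f_L(iy)-E_N\big({\rm tr}\,G(iy)\big)\big\|_{2k}\le Ay^{-1/2}. \tag{15}$$

By (13), the real part of ${\rm tr}\,G(iy)$ is $O(y^{\nu-1})$. Also $|E_N(s)|\ge|E_N({\rm Re}\,s)|$. For large $y$, the nonrandom term in (15) thus has modulus between $1/2$ and $A$. It follows that $1/4\le|f_L(iy)|\le A$, except with probability $O(y^{-k})$.

This controls the number $\mathcal N(y)$ of eigenvalues of $H$ in $[-y,y]$. Each eigenvalue $x$ contributes a factor at least $1$ to $|\det(2iy-H)/\det(iy-H)|$, and at least $\sqrt{5/2}$ if $|x|\le y$. For $H^{(0)}$, the same ratio is at most $e^{Ay}$ by (13). Consequently

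$${\rm Prob}\big(\mathcal N(y)>Ay\big)=O(y^{-k})$$

for every $k$. *All moments of the number of levels in a fixed interval are therefore bounded uniformly in $L$.*

Now assume $E_N\to E$. By (7), the functions $f_{L,\ell}$ converge in law to $f_{\infty,\ell}=\det(1-G_\ell W_\ell)$, jointly for finitely many $\ell$. Equation (14) and Fatou's lemma show that $f_{\infty,\ell}$ is a Cauchy sequence in every $L^{2k}$. Call its limit $f_\infty$.

For analytic functions, locally uniform $L^2$ estimates control suprema over compact sets. The uniformity in (14) then allows the limits in $L$ and $\ell$ to be exchanged ([21], Theorem 3.2). Hence $f_L\to f_\infty$ in law as analytic functions on $\mathcal S$. The bounds (11) and (15) pass to the limit. In particular $f_\infty$ is almost surely not identically zero, and by Hurwitz's theorem it has no zeros.

It follows that

$${\rm tr}(z-H)^{-1}=\frac{f_L'(z)}{f_L(z)}+{\rm tr}\,G(z)$$

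converges in law on $\mathcal S$. The trace of the resolvent of $H^{(0)}_\ell+W_\ell$ has the same limit as $\ell\to\infty$. Convergence of Stieltjes transforms on an open subset of the upper half-plane implies vague convergence of the underlying measures; see Ref. [22] for this use of Herglotz functions. Thus *the spectra of $H$ and of $H_\ell^{(0)}+W_\ell$ converge in law to one and the same point process $\mathcal P_E$.*

By the moment bound, the correlation functions of $H$ converge weakly to those of $\mathcal P_E$, that is, after integration against continuous functions of compact support.

Finally, $\mathcal P_E$ and its correlation functions depend continuously on $E$. Indeed, let $E^{(i)}\to E$. We approximate each $E^{(i)}$ and its process, with an error tending to zero, by an ensemble (3), and apply the above to this diagonal sequence.

### D. Correlation functions

Let first $\lambda>0$. A diagonal element of $W$ has the density

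$$w(x)=\int_{-\infty}^\infty\frac{dq}{2\pi}\,\frac{e^{iqx}}{E(-iq)} . \tag{16}$$

For small real $\epsilon$ we have $|E(\epsilon-iq)|\ge|E(\epsilon)|e^{\lambda^2q^2/4}$. Hence $w$ is entire, and a shift of the contour gives $|w(x+iv)|\le Ae^{-\epsilon|x|}$ for $|v|\le1$ and some $\epsilon>0$.

By (7), $W_\ell$ is the Pólya ensemble with weight $w$. If the $N_\ell$ levels in $[-\ell,\ell]$ are distinct, the eigenvalues of $H_\ell^{(0)}+W_\ell$ have the joint density ([14], in particular Theorem II.3 of Kieburg)

$$\frac1{N_\ell!}\,\frac{\Delta(\xi)}{\Delta(a)}\,\det\big[w(\xi_i-a_n)\big], \tag{17}$$

where $\Delta$ is the Vandermonde determinant.

For a polynomial $P$ we have $\int w(\xi-a)P(\xi)\,d\xi=E(\partial_a)^{-1}P(a)$. If $P_n$ are the Lagrange polynomials for the nodes $a_n$, then $E(\partial)P_n$ and $w(\cdot-a_n)$ are biorthogonal. The correlation functions of (17) are therefore determinants of

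$$\begin{aligned}C_\ell(\xi,\eta)&=\sum_nw(\xi-a_n)E(\partial_\eta)P_n(\eta)\\&=\int_{\mathcal C}\frac{dz}{2\pi i}\,\frac{w(\xi-z)}{F_\ell(z)}\,E(\partial_\eta)\frac{F_\ell(\eta)-F_\ell(z)}{\eta-z}.\end{aligned} \tag{18}$$

Here $F_\ell(z)=\prod_{|a_n|\le\ell}(z-a_n)/(i-a_n)$. The contour $\mathcal C$ consists of the line ${\rm Im}\,z=-1$, run to the right, and the line ${\rm Im}\,z=1$, run to the left. By continuity, the second expression also covers degenerate levels.

By (2), $F_\ell$ converges locally uniformly to an entire function $F$ with zeros $a_n$. To take the limit in (18), we need the uniform bounds

$$|F_\ell(z)|\le Ae^{A|z|},\qquad|F_\ell(u\pm i)|^{-1}\le Ae^{A|u|^{\nu'}},\qquad\nu<\nu'<1 . \tag{19}$$

To prove them, let ${\rm Im}\,z\ge1$ and write

$$\log|F_\ell(z)|=\int_{-\ell}^\ell\varphi\,d\mathcal N_0,\qquad\varphi(x)=\log\frac{|z-x|}{|i-x|}.$$

We have $|\varphi'|\le|z-x|^{-1}+|i-x|^{-1}$ everywhere, and $|\varphi'|\le A|z|/x^2$ for $|x|>2|z|$. Integration by parts shows that replacing $d\mathcal N_0$ by $dx$ causes an error $O(|z|^\nu\log(2+|z|))$. The remaining integral is nonnegative for $z=u+i$. For all $z$ it is at most

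$$\int_0^\infty\log\frac{|z|^2+x^2}{1+x^2}\,dx=\pi(|z|-1).$$

Since $|F_\ell(u+iy)|$ is even in $y$ and increases with $|y|$, both bounds follow.

For $z=u\pm i$, the function $[F_\ell(\eta)/F_\ell(z)-1]/(\eta-z)$ is entire in $\eta$. By (19), it is bounded by $A\exp(A|\eta|+A|u|^{\nu'})$. Cauchy's estimate bounds its $r$-th derivative by $A^r$ times an expression of the same form. As $E$ is entire, the series defining $E(\partial_\eta)$ converges uniformly in $\ell$.

The factor $e^{A|u|^{\nu'}}$ is dominated by the decay of $w$, so $C_\ell$ converges locally uniformly. The correlation functions of the finite blocks are then locally uniformly bounded for each $k$, and their limits are those of $\mathcal P_E$. We arrive at the following statement.

**Result 1.** *Let the levels obey (2), and let $E_N\to E$. Then the spectrum of $H$ converges in law to a process $\mathcal P_E$, and all correlation functions converge weakly. For $\lambda>0$ the limits are*

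$$X_k(\xi_1,\dots,\xi_k)=\det\big[C(\xi_p,\xi_q)\big]_{p,q=1,\dots,k}, \tag{20}$$

$$C(\xi,\eta)=\int_{\mathcal C}\frac{dz}{2\pi i}\,\frac{w(\xi-z)}{F(z)}\,E(\partial_\eta)\,\frac{F(\eta)-F(z)}{\eta-z}. \tag{21}$$

*For $\lambda=0$ they are the weak limits of (20) as $\lambda\downarrow0$. In the regime (4) there are no other limit points.*

If the $b_j$ are random and $E_N$ converges in law, conditioning on the $b_j$ shows that the spectrum converges in law to the corresponding mixture of the $\mathcal P_E$. The determinant structure is a property of the limit. At finite $N$ the trace of $H$ does not fluctuate, so its eigenvalues do not even have a joint density.

## III. TRANSITION FROM ONE OSCILLATOR

For $a_n=n+\delta$, the function $F$ is proportional to $\sin\pi(z-\delta)$. Summing the residues in (21) gives

$$C(\xi,\eta)=\sum_{n=-\infty}^\infty w(\xi-a_n)\,E(\partial_\eta)\frac{\sin\pi(\eta-a_n)}{\pi(\eta-a_n)} . \tag{22}$$

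This remains valid for $\lambda=0$ if at least one $c_j$ is nonzero. In that case $w$ is bounded by $Ae^{-\epsilon|x|}$ uniformly as $\lambda\downarrow0$, and it converges almost everywhere.

For $\lambda>0$ we write the last factor of (22) as $\int_{-\pi}^\pi e^{-iq(\eta-a_n)}dq/2\pi$ and use Poisson summation. The outcome is

$$C(\xi,\eta)=\sum_{l=-\infty}^\infty e^{2\pi il(\xi-\delta)}\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{iq(\xi-\eta)}\,\frac{E(-iq)}{E(-iq-2\pi il)} . \tag{23}$$

For $E(s)=e^{-\lambda^2s^2/4}$ the integral is elementary, and we recover the kernel of Refs. [6,9,10],

$$C(\xi,\eta)=\sum_{l=-\infty}^\infty e^{2\pi il(\xi-\delta)-\pi^2\lambda^2l^2}\,\frac{\sinh\big(\pi^2\lambda^2l+i\pi(\eta-\xi)\big)}{\pi^2\lambda^2l+i\pi(\eta-\xi)} . \tag{24}$$

Result 1 shows that (24) holds far beyond the GUE. For example, let $r$ of the $b_j$ equal $\lambda/(2\sqrt r)$, let $r$ equal $-\lambda/(2\sqrt r)$, and let the rest vanish. Then (24) results as soon as $r\to\infty$, however slowly.

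At the other extreme, a single $b_1=c>0$ gives $E(s)=1-cs$ and

$$C(\xi,\eta)=\sum_{a_n<\xi}\frac{e^{-(\xi-a_n)/c}}{c}\,(1-c\,\partial_\eta)\,\frac{\sin\pi(\eta-a_n)}{\pi(\eta-a_n)} . \tag{25}$$

Here the level density jumps by $1/c$ at every unperturbed level, whereas it is analytic in (24).

## IV. SUPERPOSITION OF OSCILLATORS

We now superpose $M$ oscillators with levels $(n+\delta_m)/g_m$, $n\in\mathbb Z$. The fractional densities $g_m>0$ add up to one. They need not be commensurate, and the shifts $\delta_m$ are arbitrary. As in Ref. [9], the perturbation may either respect the block structure of $H^{(0)}$ or destroy it.

### A. Symmetry preserving case

Let each block be perturbed independently, with its own function $E_m$ measured in its own level spacing. Let $C_m$ be the corresponding kernel of Sec. III. The $M$ spectra remain independent, so we only have to sum over the assignments of levels to blocks,

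$$X_k=\sum_{m_1,\dots,m_k=1}^M\det\Big[\mathbf 1_{m_p=m_q}\,g_{m_p}\,C_{m_p}(g_{m_p}\xi_p,g_{m_p}\xi_q)\Big]_{p,q=1,\dots,k}. \tag{26}$$

### B. Symmetry breaking case

Now one matrix (3) couples all blocks, and $F$ is proportional to $\prod_m\sin\pi(g_mz-\delta_m)$. Put $\zeta_m=e^{2\pi i(g_mz-\delta_m)}$. For $S\subset\{1,\dots,M\}$, put

$$g_S=\sum_{m\in S}g_m,\qquad q_S=\pi-2\pi g_S,\qquad\zeta^S=\prod_{m\in S}\zeta_m .$$

Up to a constant, which drops out of (21),

$$F(z)=e^{-i\pi z}\prod_m(1-\zeta_m)=e^{-i\pi z}\sum_S(-1)^{|S|}\zeta^S . \tag{27}$$

The term labeled by $S$ is a multiple of $e^{-iq_Sz}$. Its difference quotient is therefore an integral over plane waves, and

$$E(\partial_\eta)\frac{F(\eta)-F(z)}{\eta-z}=-ie^{-i\pi z}\sum_S(-1)^{|S|}\zeta^S\int_0^{q_S}dq\,E(-iq)\,e^{-iq(\eta-z)} . \tag{28}$$

Let $\lambda>0$. On the upper line of $\mathcal C$ we have $|\zeta_m|<1$, so $1/F$ can be expanded in an absolutely convergent geometric series. This avoids the individual residues, which can be arbitrarily large for incommensurate frequencies.

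After multiplication by (28), the monomial $\prod_m\zeta_m^{l_m}$ with $l\in\mathbb N_0^M$ arises once for each $S\subset{\rm supp}\,l$. By (16), the $z$ integrals are

$$\int dz\,w(\xi-z)\,e^{ipz}=\frac{e^{ip\xi}}{E(-ip)} .$$

The lower line gives the complex conjugate of the upper one. The term $l=0$ yields the sine kernel.

For $l\ne0$ the signs $(-1)^{|S|}$ add up to zero, so the lower limit in (28) drops out. What remains is an integral with the weight

$$\chi_l(q)=\sum_{S\subset{\rm supp}\,l}(-1)^{|S|}\,\mathbf 1_{q<q_S}.$$

It satisfies $|\chi_l|\le2^M$. With $\kappa_l=2\pi\sum_ml_mg_m$, it vanishes unless

$$\pi-2\pi g_{{\rm supp}\,l}\le q\le\pi,\qquad\text{and then}\qquad|q|\le\pi\le q+\kappa_l . \tag{29}$$

By (29), the modulus of $E(-iq)/E(-iq-i\kappa_l)$ is a decreasing function of $\lambda$. The number of $l$ with $\kappa_l\le p$ is $O(p^M)$. If at least $M+1$ of the $c_j$ are nonzero, then $|E(-ip)|$ grows at least like $|p|^{M+1}$, and we may let $\lambda\downarrow0$ by dominated convergence. Writing $r=\xi-\eta$, we have shown:

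**Result 2.** *Let $\lambda>0$, or let at least $M+1$ of the $c_j$ be nonzero. For arbitrary $g_m$ and $\delta_m$, the correlation functions are given by (20) with the absolutely and uniformly convergent series*

$$C(\xi,\eta)=\frac{\sin\pi r}{\pi r}+2\,{\rm Re}\sum_{l\in\mathbb N_0^M\setminus\{0\}}e^{i\kappa_l\xi-2\pi il\cdot\delta}\int\frac{dq}{2\pi}\,\chi_l(q)\,e^{iqr}\frac{E(-iq)}{E(-iq-i\kappa_l)} . \tag{30}$$

For the GUE, the integrand is exponential in $q$ and the sum over $S$ factorizes. With $\Theta_l=\lambda^2\kappa_l/2-ir$ we obtain

$$C(\xi,\eta)=\frac{\sin\pi r}{\pi r}-{\rm Re}\sum_{l\ne0}e^{i\kappa_l\xi-2\pi il\cdot\delta}\,\frac{e^{-\lambda^2\kappa_l^2/4-\pi\Theta_l}}{\pi\Theta_l}\prod_{m:\,l_m>0}\big(1-e^{2\pi g_m\Theta_l}\big). \tag{31}$$

This is the evaluation, for all $g_m$ and $\delta_m$, of the symmetry breaking problem posed in Sec. IV B of Ref. [9]. For $M=1$ it reduces to (24).

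As an application, average the cluster function $C(\xi,\eta)C(\eta,\xi)$ over the spectrum at fixed $r$, and call the average $Y(r)$. We compute the form factor

$$K(\omega)=1-\int dr\,e^{-i\omega r}\,Y(r)\qquad\text{for }0<\omega<2\pi\min_mg_m .$$

Write the real part in (30) as a sum over $l$ and $-l$, with $\chi_{-l}(q)=\chi_l(-q)$. Two terms $(l,q)$ and $(l',q')$ survive the average if $\kappa_l+\kappa_{l'}=0$. They then contribute at $\omega=q+\kappa_l-q'$. The two sine kernels contribute $1-\omega/2\pi$ to the integral.

For any other pair, (29) and its mirror image imply $\kappa_l>0$, $q\le-\pi+\omega$ and $q+\kappa_l\le\pi+\omega$. The second inequality forces $l$ to have full support, and the third then forces $l=(1,\dots,1)$. Likewise $l'=-l$, and $\chi_l\chi_{l'}=1$ in this range. Thus

$$K(\omega)=\int_0^\omega\frac{dv}{2\pi}\Big[1-\Psi(-iv)\,\overline{\Psi(-i(\omega-v))}\Big],\qquad\Psi(s)=\frac{E(s+i\pi)}{E(s-i\pi)} . \tag{32}$$

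Below the lowest oscillator harmonic, the form factor does not depend on the superposition at all. For the GUE it equals $(\omega/2\pi)(1-e^{-\pi\lambda^2\omega})$. In general,

$$\lim_{\omega\to0}\frac{K(\omega)}{\omega^2}=\frac{\lambda^2}2+\sum_j\frac{c_j^2}{1+\pi^2c_j^2}.$$

### C. Uniqueness of the transition parameters

It remains to show that different parameters give different spectra. We stay with the symmetry breaking case, which includes $M=1$, and allow every $E$ of the form (6).

First, $\hat f=f_\infty/E(-i\pi)$ can be recovered from the limiting spectrum $\{x_i\}$ without knowledge of $E$. By Sec. II C, the limit of ${\rm tr}(z-H)^{-1}$ is $(\log f_\infty F)'$. Its second derivative equals $2\sum_i(z-x_i)^{-3}$. Hence the spectrum determines $(\log f_\infty)'''$.

By (13) and (15), $f_\infty(iy)\to E(-i\pi)$ in probability as $y\to\infty$. By (11) and Cauchy's estimate, the derivatives of $f_\infty$ at $iy$ tend to zero. Three successive integrations from $i\infty$, understood as limits in probability, therefore give $\log\hat f$. So $\mathcal P_E$ determines the law of $\hat f$.

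Second, we compute the moments of $\hat f$. Let $\Delta(\xi,z)$ be the Vandermonde determinant in the eigenvalues together with distinct points $z_0,\dots,z_k$. Equation (17) gives

$$\Delta(z)\Big\langle\prod_p\det\big(z_p-H_\ell^{(0)}-W_\ell\big)\Big\rangle=\frac1{\Delta(a)}\prod_nE(\partial_{a_n})^{-1}\,\Delta(a,z).$$

A symmetric differential operator with constant coefficients acts on a Vandermonde determinant through its constant term. We may therefore replace $\prod_nE(\partial_{a_n})^{-1}$ by $\prod_pE(\partial_{z_p})$. The resulting identity extends by continuity to degenerate levels and to $\lambda=0$.

We now let $\ell\to\infty$, using the convergence in $L^{2k}$ on the left and (19) on the right. With $f_\infty(\bar z)=\overline{f_\infty(z)}$, we obtain

$$\Big\langle\prod_{p=0}^kf_\infty(z_p)\Big\rangle=\frac{\prod_pE(\partial_{z_p})\big[\Delta(z)\prod_pF(z_p)\big]}{\Delta(z)\prod_pF(z_p)} . \tag{33}$$

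Choose $z_0=-iy$ and $z_p=ipy$ for $p=1,\dots,k$. By (27), up to exponentially small terms, $F$ is a multiple of $e^{-i\pi z}$ in the upper half-plane and of $e^{i\pi z}$ in the lower one. The right side of (33) thus becomes

$$\Delta^{-1}\,E(\partial_{z_0}+i\pi)\prod_{p\ge1}E(\partial_{z_p}-i\pi)\,\Delta .$$

The symmetric operator $\prod_{p\ge0}E(\partial_{z_p}-i\pi)$ acts on $\Delta$ as the number $E(-i\pi)^{k+1}$. Hence, with $\Psi$ as in (32) and some $\epsilon>0$,

$$\Big\langle\overline{\hat f(iy)}\prod_{p=1}^k\hat f(ipy)\Big\rangle=\frac{\Psi(\partial_{z_0})\prod_{p\ge1}(z_0-z_p)}{\Psi(0)\prod_{p\ge1}(z_0-z_p)}+O(e^{-\epsilon y}). \tag{34}$$

The main term is a polynomial in $1/y$. Its coefficient of $y^{-k}$ is

$$\frac{i^k}{(k+1)!}\,\frac{\Psi^{(k)}(0)}{\Psi(0)} .$$

Thus $\mathcal P_E$ determines the meromorphic function $\Psi/\Psi(0)$. Its poles $i\pi+1/c_j$ give the $c_j$ with their multiplicities, because all its zeros lie on the line ${\rm Im}\,s=-\pi$. The remaining factor $e^{-i\pi\lambda^2s}$ gives $\lambda$. Applying this to all convergent subsequences of $E_N$, and using Result 1, we obtain:

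**Result 3.** *For any superposition of oscillators, the process $\mathcal P_E$ determines $\lambda$ and all nonzero $c_j$. In particular, let $V$ be traceless and satisfy (4). Then the spectrum converges to the GUE transition (31) with parameter $\lambda>0$ if and only if*

$$\max_j|b_j|\to0\qquad\text{and}\qquad\sum_jb_j^2\to\frac{\lambda^2}2 . \tag{35}$$

By Result 1, condition (35) is sufficient for the GUE transition for every initial spectrum obeying (2), including the Poisson spectrum of the Rosenzweig–Porter model.

## V. SUMMARY

We have determined all limiting spectral correlations of a regular spectrum under a unitarily invariant perturbation in the crossover regime. The perturbation enters through the entire function (6), and the correlations are given by (20) and (21). For superpositions of oscillators, we evaluated the kernel for arbitrary frequencies and shifts, Eqs. (30) and (31). For these spectra the familiar Gaussian transition is one member of an infinite-dimensional family of distinct transitions, and it occurs precisely under the Lindeberg-type condition (35).

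The analysis is confined to broken time-reversal invariance and to the regime (4). The necessity of (35) has been proved for oscillator spectra only.
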